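\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tabularx,hyperref}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{No universal approximation ratio for\\ $d$-\textsc{Path Vertex Cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{No universal approximation ratio for $d$-\textsc{Path Vertex Cover}}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Many vertex deletion problems come in families indexed by a constant, where each member has a constant-factor approximation. It has been open whether a single ratio can serve the whole family.

We answer this negatively for the following problem. For a constant $d$, $d$-\textsc{Path Vertex Cover} ($d$-PVC) asks for a smallest set of vertices meeting every path on $d$ vertices. It has an $O(\log d)$-approximation, while only ratios below $2$ were known to be hard. Under the Unique Games Conjecture, we prove that for every large fixed $d$ it is NP-hard to approximate within $\Omega(\log\log\log d)$. The same holds for deletion to treewidth $d$, which settles a question of Gupta, Lee, Li, Manurangsi, and W{\l}odarczyk, and for deletion to any proper minor-closed class that contains all graphs with components of at most $d$ vertices.

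All this follows from one gap theorem. It is hard to distinguish graphs that fall into components of constant size after deleting an $\eps$ fraction of their vertices from graphs that still have a polynomially large component after deleting any $1-\eps$ fraction.
\end{abstract}

\section{Introduction}

This paper studies the price of excluding longer and longer paths. The $d$-\textsc{Path Vertex Cover} problem ($d$-PVC), introduced by Brešar et al.~\cite{BKKS}, asks for a smallest set of vertices meeting every path on $d$ vertices. The known algorithms get worse as $d$ grows. The bases of the computer-generated exact algorithms of Červený and Suchý~\cite{CS} rise from $1.708$ for $d=3$ to $5.654$ for $d=8$, and the known approximation ratios tend to infinity. We show that for approximation this growth is unavoidable.

It is convenient to consider a more general problem. For a class of graphs $\C$, the task in $\C$-\textsc{Vertex Deletion} is to delete as few vertices as possible so that the remaining graph belongs to $\C$. If $\C$ excludes the path $P_d$, this is $d$-PVC. If $\C$ consists of the graphs whose components have at most $\ell$ vertices, it is $\ell$-\textsc{Vertex Separator}, also called $\ell$-\textsc{Component Order Connectivity}.

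Repeatedly deleting a whole $P_d$ gives a $d$-approximation for $d$-PVC. Ratio $2$ is achievable for $d=3$~\cite{TZ}, and Lee~\cite{Lee} obtained $O(\log d)$ for every fixed $d$. Fomin et al.~\cite{FLMS} gave a constant ratio for every minor-closed class of bounded treewidth. Gupta et al.~\cite{GLLMW} improved it to $O(\log w)$, where $w$ bounds the treewidth, by reducing to a subset version of $\ell$-\textsc{Vertex Separator}.

Gupta et al.~\cite[Section~1.2]{GLLMW} asked whether this separator problem has a bicriteria approximation with absolute constants, since that would give a ratio independent of $w$. There was reason for optimism. They showed that the \emph{edge} version of the separator problem has a $2$-approximation for every fixed $\ell$, and that edge deletion to all the above classes has a $(3+\eps)$-approximation on graphs of bounded degree. To our knowledge, the best lower bound for the vertex problems has remained the factor $2-\eps$ inherited from \textsc{Vertex Cover}~\cite{KR}.

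Our main result, Theorem~\ref{thm:gap}, gives a negative answer. For every $\eps>0$ there are constants $\ell$ and $\delta>0$ such that it is NP-hard to distinguish the following two cases for an $n$-vertex graph of bounded degree:
\begin{itemize}
\item deleting some $\eps n$ vertices leaves only components with at most $\ell$ vertices;
\item every set of $\eps n$ vertices induces a subgraph with a component of more than $n^\delta$ vertices.
\end{itemize}
The consequences are listed in Table~\ref{tab:results}. Since $d$, $\ell$, and $w$ are fixed, the bounds apply even to algorithms whose exponent depends on them.

We reduce from Unique Games, so \emph{all our hardness results assume the Unique Games Conjecture} of Khot~\cite{Khot}. A proof of the conjecture was recently announced~\cite{UGT}. Granting it, our results need only $\mathrm{P}\ne\mathrm{NP}$.

\begin{table}[t]
\centering
\caption{Approximability for large fixed $d$, $\ell$, and $w$.}
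\label{tab:results}
\begin{tabular}{l|l|l|l}
Problem & Known ratio & Known hardness & Our hardness\\\hline
$d$-PVC & $O(\log d)$ \cite{Lee} & $2-\eps$ & $\Omega(\log\log\log d)$\\\hline
$\ell$-\textsc{Vertex Separator} & $O(\log \ell)$ \cite{Lee} & $2-\eps$ & $\Omega(\log\log\log \ell)$\\\hline
Deletion to treewidth $w$ & $O(\log w)$ \cite{GLLMW} & $2-\eps$ & $\Omega(\log\log\log w)$\\\hline
Deletion to pathwidth $w$ & $O(\log w)$ \cite{GLLMW} & $2-\eps$ & $\Omega(\log\log\log w)$\\\hline
Deletion to treedepth $w$ & $O(\log w)$ \cite{GLLMW} & $2-\eps$ & $\Omega(\log\log\log w)$\\\hline
\end{tabular}
\end{table}

In the usual reductions to cut problems, the intended solution leaves a few huge parts. We need parts of constant size, which is exactly the setting in which edge deletion has a constant ratio. Our reduction subdivides each constraint of the game into $L$ links and takes a high power of the result. This space has $L$ natural partitions into cells of constant size. On each of its points we place a long code, whose correct coordinate either selects one of these partitions or tells us to delete the vertex. The analysis rests on a decoding lemma whose list size does not depend on $L$, so that $L$ can be chosen afterwards.

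\paragraph*{Further Related Work}
Stronger lower bounds were known when the size bound is part of the input. Then $\ell$-\textsc{Vertex Separator} inherits hardness from \textsc{Densest $k$-Subgraph}~\cite{Lee}, and treewidth itself is NP-hard to approximate within any constant~\cite{Bonnet}. These results do not cover fixed $\ell$ or $w$. Guruswami and Lee~\cite{GL} proved growing lower bounds for hitting a fixed $2$-connected graph or a fixed star.

Several of our tools have precedents. Long codes with a symbol marking the deleted vertices were used for directed and length-bounded deletion problems~\cite{Svensson,GLfvs,LeeCut}. Our Lemma~\ref{lem:free} is an alphabet-independent relative of the ``It Ain't Over Till It's Over'' theorem~\cite{MOO}. Its proof combines the coalition argument of Kahn, Kalai, and Linial~\cite{KKL} with Russo's formula, which Dinur and Safra~\cite{DS} used for \textsc{Vertex Cover}. Lemma~\ref{lem:regular} is a variant of the standard composition of games with expanders, see, e.g.,~\cite{Moshkovitz}.

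\paragraph*{Organization of the Paper}
Section~\ref{sec:prelim} collects the definitions and prepares the game. Section~\ref{sec:graph} constructs the output graph and treats games of high value. Games of low value are treated in Section~\ref{sec:sound}, which ends with the gap theorem. Section~\ref{sec:apply} derives the results for $d$-PVC and related problems, and Section~\ref{sec:future} lists open questions.

\section{Fundamental Definitions and Basic Tools}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is given, and constants hidden in $O(\cdot)$ are absolute. We study the following problem.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l|X|}
\hline
\multicolumn{2}{|l|}{$\C$-\textsc{Vertex Deletion}}\\\hline
\textsc{Input}: & A graph $G$.\\
\textsc{Output}: & A smallest set $S\subseteq V(G)$ such that $G\setminus S\in\C$.\\\hline
\end{tabularx}
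\medskip

\begin{definition}[Fragmented set]
A set $X\subseteq V(G)$ is \emph{$t$-fragmented} if every component of $G[X]$ has at most $t$ vertices.
\end{definition}

\begin{definition}[Unique game]
A \emph{unique game} $U$ over the alphabet $[q]$ is a loopless multigraph in which every edge $e$, oriented from $u$ to $v$, carries a permutation $\pi_e$ of $[q]$. Reversing the edge inverts the permutation. A labeling $a$ of the vertices \emph{satisfies} $e$ if $\pi_e(a(u))=a(v)$. The \emph{value} $\val(U)$ is the largest fraction of edges satisfied by a labeling.
\end{definition}

The Unique Games Conjecture is the following statement with an unspecified $q=q(\eta,s)$. The explicit value of $q$ is needed only for the rate $\log\log\log d$.

\begin{proposition}[Khot et al.~\cite{KKMO}]\label{prop:ug}
Assume the Unique Games Conjecture. For all $\eta,s\in(0,1/2)$ it is NP-hard to distinguish unique games of value at least $1-\eta$ from those of value at most $s$, where $q=\lceil(2/s)^{4/\eta}\rceil$.
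\end{proposition}

Indeed, for all $q\ge2$ and $\rho\in(0,1)$, Khot et al.\ prove hardness for \textsc{Max-2Lin}$(q)$ with completeness $\rho+(1-\rho)/q$ and soundness $q\Gamma$, up to an arbitrarily small additive error. Here $\Gamma$ is the probability that two $\rho$-correlated standard Gaussians both lie in the upper tail of measure $1/q$. Gaussian hypercontractivity gives $\Gamma\le q^{-2/(1+\rho)}$. For $\rho=1-\eta/2$ we get $q\Gamma\le q^{-\eta/4}\le s/2$. Weights on the constraints can be replaced by parallel edges with negligible error.

We need games that are regular, have bounded degree, and cannot be cheaply cut into small parts.

\begin{definition}[Sound game]
A bipartite unique game $U$ is \emph{$(\sigma,t)$-sound} if $\val(U)\le\sigma$ and the following holds. Whenever the vertices are given \emph{names} from an arbitrary set, with no name given to more than $t$ left vertices, at most a $\sigma$ fraction of the edges join two vertices of the same name.
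\end{definition}

\begin{lemma}\label{lem:regular}
For every $\sigma\in(0,1)$ there is $\Delta=(2/\sigma)^{O(1)}$ with the following property. A unique game $U_0$ with $m$ edges can be turned in polynomial time into a $\Delta$-regular bipartite game $U$ over the same alphabet, with $2m^2$ vertices on each side, such that $\val(U)\ge\val(U_0)$. If $\val(U_0)\le\sigma/4$, then $U$ is $(\sigma,\sigma m/4)$-sound.
\end{lemma}

\begin{proof}
Let $\lambda=\sigma/4$. For some $r=(2/\sigma)^{O(1)}$ one can construct, on any number of vertices, an $r$-regular multigraph (loops allowed) whose nontrivial normalized eigenvalues have absolute value at most $\lambda$. It suffices to take powers of constant-degree expanders, see~\cite{HLW}.

Replace every edge of $U_0$ by $m$ arcs in each direction. For each vertex, put one such expander on its outgoing arcs and another on its incoming arcs. Both sides of $U$ are copies of the set of arcs. Let $e$ be an arc from $u$ to $v$. For every expander neighbor $e'$ of $e$ among the arcs leaving $u$, and every expander neighbor $e''$ of $e$ among the arcs entering $v$, join the left vertex $e'$ to the right vertex $e''$ by an edge carrying $\pi_e$. The game is $r^2$-regular. Labeling left vertices by the labels of their tails and right vertices by the labels of their heads shows that $\val(U)\ge\val(U_0)$.

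Now fix a labeling of $U$. Let $x_e$ be the probability vector of the label of a random $e'$ as above, and let $x_u$ be that of a random left vertex with tail $u$. Define $y_e$ and $y_v$ in the same way on the right side. All these vectors have Euclidean norm at most $1$. The eigenvalue bound gives $\E_e\|x_e-x_u\|^2\le\lambda^2$ and $\E_e\|y_e-y_v\|^2\le\lambda^2$. Hence the fraction of satisfied edges is
\begin{equation}\label{eq:mix}
\E_e\langle\pi_e x_e,y_e\rangle\le\E_e\langle\pi_e x_u,y_v\rangle+2\lambda .
\end{equation}
Label each vertex $u$ of $U_0$ independently according to $(x_u+y_u)/2$. An edge $e=uv$ is satisfied with probability at least $(\langle\pi_ex_u,y_v\rangle+\langle\pi_e^{-1}x_v,y_u\rangle)/4$. So the expectation on the right of~\eqref{eq:mix} is at most $2\val(U_0)$, and $\val(U_0)\le\sigma/4$ implies $\val(U)\le\sigma$.

Inequality~\eqref{eq:mix} also holds for names, with the identity in place of $\pi_e$. A vertex $u$ with outgoing arcs has at least $m$ of them, so all entries of $x_u$ are at most $\lambda$. Thus at most a $3\lambda\le\sigma$ fraction of the edges join equal names.\qed
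\end{proof}

Finally, let $A$ be an event in a finite power of a finite probability space whose atoms have positive probability. The \emph{influence} $I_i$ is the probability that the coordinates other than $i$ do not determine whether $A$ occurs. We use the inequality of Bourgain et al.~\cite{BKKKL} in the form stated in~\cite[Section~2]{GJN}.

\begin{proposition}[\cite{BKKKL,GJN}]\label{prop:bkkkl}
There is an absolute constant $c_1\in(0,1]$ such that every such event with $0<\Pr[A]<1$ satisfies
\[
\sum_i I_i\ge c_1\Pr[A]\,(1-\Pr[A])\log\frac1{\max_i I_i}.
\]
\end{proposition}

\section{The Output Graph and Its Completeness}\label{sec:graph}

Let $U$ be a $\Delta$-regular bipartite game over $[q]$. The construction has three parameters, integers $L\ge3$ and $D\ge1$ and a probability $p\in(0,1/2]$. We choose them in Section~\ref{subs:complete}.

\begin{definition}[Subdivision, piece]
The graph $Y$ is obtained from $U$ by replacing each edge $e$, with left end $u$ and right end $v$, by a path
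\[
u=(e,0),\ (e,1),\ \dots,\ (e,L)=v .
\]
We call the vertices of $Y$ \emph{nodes} and its edges \emph{links}. The node $(e,i)$ has \emph{position} $i$, and a link between positions $j-1$ and $j$ has \emph{type} $j$. The link from $(e,L-1)$ to $v$ carries $\pi_e$, and all other links carry the identity. For $J\subsetneq[L]$, a \emph{$J$-piece} is a component of the spanning subgraph of $Y$ formed by the links with types in $J$.
\end{definition}

A piece contains no whole subdivided edge. Hence it is a tree with at most one vertex of $U$ and at most $\Delta L$ nodes. Every node has the label set $[q]$. Composing the permutations along the tree identifies the label sets of all nodes of a piece.

\begin{definition}[Point, cell]
A \emph{point} is an element of $Y^D$, that is, a $D$-tuple of nodes. Its set of \emph{labels} is $K=[q]^D$. The distribution $\mu$ on points chooses each coordinate independently as $(e,i)$, with $e$ and $i\in\{0,\dots,L\}$ uniform. A \emph{$J$-cell} is a product of $D$ many $J$-pieces. We write $j$-cell for $\{j\}$-cell.
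\end{definition}

For each $J$ the $J$-cells partition the points. We identify the label sets of the points of a cell coordinatewise, and so we may speak of the \emph{labels of a cell}. If $J\subseteq J'$, then each $J$-cell lies in one $J'$-cell and the two identifications agree.

\begin{definition}[Compatible words]
Let $\Omega=[L]\cup\{*\}$. A \emph{word} is an element of $\Omega^K$. The distribution $\nu$ on words chooses each coordinate independently, giving probability $p$ to $*$ and $(1-p)/L$ to each other symbol. Words $z$ and $z'$ are \emph{$J$-compatible} if for every $\kappa\in K$ we have
\[
z_\kappa=*\qquad\text{or}\qquad z'_\kappa=*\qquad\text{or}\qquad z_\kappa=z'_\kappa\notin J .
\]
\end{definition}

\begin{definition}[Output graph]
The graph $G$ has a vertex $(h,z)$ of weight $\mu(h)\nu(z)$ for every point $h$ and word $z$. Distinct vertices $(h,z)$ and $(h',z')$ are adjacent if, for some $J\subsetneq[L]$, the points $h$ and $h'$ lie in one $J$-cell and the words $z$ and $z'$ are $J$-compatible when both are indexed by the labels of this cell.
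\end{definition}

Put $\ell_0=(\Delta L)^D(L+1)^{|K|}$. At most $\ell_0$ vertices of $G$ lie over any one cell. Every cell is contained in an $([L]\setminus\{\theta\})$-cell for some $\theta$, so all degrees in $G$ are less than $L\ell_0$.

\begin{lemma}\label{lem:complete}
If $\val(U)\ge1-\eta$, then $G$ has an $\ell_0$-fragmented set of weight at least $1-p-D\eta$.
\end{lemma}

\begin{proof}
Take an optimal labeling of $U$. Call a node \emph{good} unless it is an inner node of an unsatisfied edge. Extend the labeling to good nodes by giving each inner node the label of the left end of its edge. Within a piece, the path between two good nodes only uses subdivided edges that have one of the two as an inner node. These edges are satisfied, so the labels of the two nodes are identified.

Call a point $h$ \emph{good} if all its coordinates are good, and let $\kappa(h)\in K$ be the tuple of their labels. By the above, $\kappa(h)$ and $\kappa(h')$ are identified whenever good points $h,h'$ share a cell. Let
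\[
X=\{(h,z)\mid h\text{ is good and }z_{\kappa(h)}\ne*\}.
\]
This set has weight at least $1-D\eta-p$.

Suppose that $(h,z),(h',z')\in X$ are adjacent by means of a set $J$. Then $z_{\kappa(h)}=z'_{\kappa(h')}=\theta$ for some $\theta\in[L]\setminus J$, and so $h$ and $h'$ lie in the same $([L]\setminus\{\theta\})$-cell. Thus both $\theta$ and this cell are constant on each component of $G[X]$.\qed
\end{proof}

\section{Soundness of the Reduction}\label{sec:sound}

In this section we show that if $U$ is sound, then every fragmented set of $G$ has small weight.

\subsection{Overview of the proof}

From a fragmented set of large weight we extract a short list for every $j$-cell. It contains labels and possibly the name of a component. We show that for many points $h$ one item is common to the lists of \emph{all} $L$ cells around $h$. Such items can be carried along a random walk, and this contradicts the soundness of $U$.

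It would not suffice to know that the lists around $h$ intersect pairwise. This can be arranged for any game, by choosing a label in each $([L]\setminus\{\theta\})$-cell and listing it in the $j$-cells inside for all $j\ne\theta$. To get a common item, we associate with $h$ a set $W$ of at most $\Lambda$ labels, where $\Lambda$ is independent of $L$. If each of them is missing from the list of some type, we collect these types into a set $J$. As $L$ is much larger than $\Lambda$, the set $J$ forbids only few symbols, and the edges over the $J$-cell then join two different components.

\subsection{Two lemmas on words}

For $W\subseteq K$, let $\nu_W$ be $\nu$ conditioned on $z_\kappa=*$ for all $\kappa\in W$. The first lemma says that a few well-placed stars make almost every word compatible with a given large set.

\begin{lemma}\label{lem:free}
Let $\alpha\in(0,1/2]$ and $\Lambda=\bigl\lceil\frac2p\exp\frac8{c_1\alpha p}\bigr\rceil$. For every set of words $B$ with $\nu(B)\ge\alpha$ there is $W\subseteq K$ with $|W|\le\Lambda$ such that for every $J\subseteq[L]$ with $|J|\le pL/2$,
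\[
\nu_W\{z\mid z\text{ is $J$-compatible with some word of }B\}\ge1-\alpha/2 .
\]
\end{lemma}

\begin{proof}
Order $\Sigma=[L]\cup\{\bot,\top\}$ by $\bot<\theta<\top$ for all $\theta\in[L]$, leaving the elements of $[L]$ incomparable, and order $\Sigma^K$ coordinatewise. For a word $b$, obtain $b^\bot$ by replacing the stars by $\bot$. For a word $z$, obtain $z^J$ by replacing the stars by $\top$ and the symbols of $J$ by $\bot$. Then $z$ and $b$ are $J$-compatible if and only if $b^\bot\le z^J$. Let $\widehat B=\{w\in\Sigma^K\mid b^\bot\le w\text{ for some }b\in B\}$.

For $W\subseteq K$ and $x\in[0,p/2]$, choose $w\in\Sigma^K$ as follows. On $W$ it equals $\top$. Every other coordinate is independently $\top$ with probability $x$, $\bot$ with probability $p-x$, and each $\theta\in[L]$ with probability $(1-p)/L$. Let $\varphi(W,x)=\Pr[w\in\widehat B]$. Note that $\varphi(\emptyset,0)\ge\nu(B)\ge\alpha$.

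For $\kappa\notin W$, let $I_\kappa$ be the probability that setting $w_\kappa=\top$ gives an element of $\widehat B$ while setting $w_\kappa=\bot$ does not. Since $\widehat B$ is closed upwards, for $x>0$ this is the influence of $\kappa$. Differentiating one coordinate at a time, and using $\Pr[w_\kappa=\bot]\ge p/2$, we get
\begin{equation}\label{eq:russo}
\frac{\partial\varphi}{\partial x}(W,x)=\sum_{\kappa\notin W}I_\kappa
\qquad\text{and}\qquad
\varphi(W\cup\{\kappa\},x)-\varphi(W,x)\ge\frac p2I_\kappa .
\end{equation}
In particular, $\varphi$ is nondecreasing in $x$.

We claim that $\varphi(W,p/2)\ge1-\alpha/2$ for some $W$ with $|W|\le\Lambda$. Suppose not, and define
\[
\Phi(x)=\max_{W\subseteq K}\bigl(\varphi(W,x)-|W|/\Lambda\bigr).
\]
Then $\alpha\le\Phi(x)\le1$. Let $x\in(0,p/2)$ and let $W$ attain the maximum. We have $|W|\le\Lambda$, and therefore $\alpha\le\varphi(W,x)<1-\alpha/2$, which gives $\varphi(1-\varphi)\ge\alpha/4$. By maximality and~\eqref{eq:russo}, every influence is at most $2/(p\Lambda)$. Proposition~\ref{prop:bkkkl} now yields
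\[
\frac{\partial\varphi}{\partial x}(W,x)\ge\frac{c_1\alpha}4\log\frac{p\Lambda}2\ge\frac2p .
\]
As $\Phi$ is a maximum of finitely many polynomials, it is continuous and $\Phi'(x)\ge2/p$ at all but finitely many $x$. Hence $\Phi(p/2)\ge\Phi(0)+1>1$. This contradiction proves the claim.

Take $W$ from the claim and choose $w$ with $x=p/2$. Raise every symbol of $J$ to $\top$. Also raise each $\bot$ to $\top$ independently, so that the remaining probability of $\bot$ is $(1-p)|J|/L$. This is possible because $|J|/L\le p/2$. The result is distributed as $z^J$ for $z\sim\nu_W$, and it lies in $\widehat B$ whenever $w$ does.\qed
\end{proof}

The second lemma provides the lists.

\begin{lemma}\label{lem:hit}
For every set of words $A$ with $\nu(A)\ge\alpha$ there is a set $Z(A)\subseteq K$ of size at most $4\Lambda\alpha^{-2}p^{-\Lambda}$ that meets every $W\subseteq K$ with $|W|\le\Lambda$ and $\nu_W(A)\le\alpha/2$.
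\end{lemma}

\begin{proof}
Such sets $W$ are nonempty. Take a maximal family $W_1,\dots,W_r$ of pairwise disjoint ones and let $Z(A)$ be its union. It remains to bound $r$.

Let $f_i$ be the indicator that $z$ has only stars on $W_i$, and let $p_i=p^{|W_i|}$. The functions $g_i=(f_i-p_i)/\sqrt{p_i(1-p_i)}$ are orthonormal in $L^2(\nu)$, and
\[
|\langle\mathbf 1_A,g_i\rangle|\ge\sqrt{p_i}\,\bigl(\nu(A)-\nu_{W_i}(A)\bigr)\ge p^{\Lambda/2}\alpha/2 .
\]
Bessel's inequality gives $r\le4\alpha^{-2}p^{-\Lambda}$.\qed
\end{proof}

\subsection{Persistent points}

\begin{definition}[List assignment, persistent point]
An \emph{$(M,t)$-list assignment} gives, for every $j\in[L]$, a list of at most $M$ \emph{items} to every $j$-cell. An item is either a label of the cell or a name, and each name occurs in the lists of at most $t$ of the $1$-cells. A point $h$ is \emph{persistent} if some item belongs to the list of the $j$-cell of $h$ for every $j\in[L]$. Labels are compared as labels of $h$.
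\end{definition}

\begin{lemma}\label{lem:persist}
Let $M,t\ge1$ and $\alpha\in(0,1)$, and put
\[
T=8L^3,\qquad\beta=\frac\alpha{2LM},\qquad
D=\Bigl\lceil\log_2\frac4{\beta^{T+1}}\Bigr\rceil,\qquad
\sigma=\frac{\beta^{T+1}}{8DT^2M^2}.
\]
If $U$ is $(\sigma,t)$-sound, then in every $(M,t)$-list assignment the persistent points have measure less than $\alpha$.
\end{lemma}

\begin{proof}
Suppose that they have measure at least $\alpha$. Given types $j_1,\dots,j_T$, consider the following random walk. Choose $h_0\sim\mu$. In step $r$, let $Q_r$ be the $j_r$-cell of $h_{r-1}$ and choose $h_r$ from $\mu$ conditioned on $Q_r$. The $D$ coordinates of the walk are independent and identically distributed. A label of $h_0$ is carried along the walk by the identifications in the cells $Q_r$, and a name is carried unchanged. The walk \emph{succeeds} if some item carried in this way lies in the lists of all of $Q_1,\dots,Q_T$.

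\medskip\noindent\emph{A lower bound on success.}
Let $\mathcal P$ be the set of pairs $(h,\kappa)$ in which the item $\kappa$ witnesses that $h$ is persistent. Give such a pair mass $\mu(h)$, so that the total mass is at least $\alpha$. Repeat the following while possible. Find a type $j$, a $j$-cell $Q$, and an item $\kappa$ of its list such that
\[
0<\mu\{h\in Q\mid(h,\kappa)\in\mathcal P\}<\beta\mu(Q),
\]
and remove these pairs from $\mathcal P$. Each triple $(j,Q,\kappa)$ is used at most once, so we remove mass at most $LM\beta=\alpha/2$.

A point occurs in at most $M$ pairs. Hence $h_0$ occurs in a remaining pair with probability at least $\alpha/(2M)\ge\beta$. Whenever $(h_{r-1},\kappa)$ is a remaining pair, $h_r$ forms a remaining pair with the carried item with probability at least $\beta$. So for every sequence of types the walk succeeds with probability at least $\beta^{T+1}$.

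\medskip\noindent\emph{Choosing the types.}
Consider one coordinate. A step of type $j$ replaces a position in $\{j-1,j\}$ by a uniform element of this set and leaves any other position unchanged. This holds also for $j=1$ and $j=L$, because a vertex of $U$ has the same measure as its $\Delta$ neighbors in $Y$ together. The transition probabilities thus depend only on the position. Since $U$ is regular, induction shows that, given the whole sequence of positions, the node at any fixed time is uniform among the nodes of its position.

A step \emph{touches the left side} in this coordinate if it has type $1$ and the position is in $\{0,1\}$. It \emph{touches the right side} if it has type $L$ and the position is in $\{L-1,L\}$. Steps $r<r'$ form a \emph{crossing} if $r$ touches the left side, $r'$ touches the right side, and no step between them touches either side. A coordinate that visits position $0$ and later position $L$ has a crossing.

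If the types are independent and uniform, the position is a lazy walk on $\{0,\dots,L\}$ that moves to each adjacent position with probability $1/(2L)$. The expected time to reach a given end is at most $\sum_{i=1}^L2Li\le2L^3$. By Markov's inequality, a crossing occurs within $T$ steps with probability at least $1/2$. Fix a sequence of types for which this probability is at least $1/2$. Then the probability that no coordinate has a crossing is at most $2^{-D}$.

\medskip\noindent\emph{An upper bound on success.}
Fix $i\in[D]$ and $r<r'$. Condition on $r,r'$ being a crossing in coordinate $i$, and on the trajectories of all other coordinates. At times $r,\dots,r'-1$, coordinate $i$ stays on the inner nodes of one edge $e=uv$ of $U$. By the above, $e$ is uniformly distributed.

The $i$-th factor of $Q_r$ is the $\{1\}$-piece containing $u$, and its other factors are fixed. So every left vertex $u$ determines its own $1$-cell. Offer to $u$ the names in the list of this cell and the $i$-th entries of its listed labels, read at $u$. Use $Q_{r'}$ in the same way to offer names and labels to every right vertex $v$.

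If the walk succeeds with a label, then $\pi_e$ maps a label offered to $u$ to a label offered to $v$. A random choice among the offered labels satisfies each such edge with probability at least $M^{-2}$. Since $\val(U)\le\sigma$, at most an $M^2\sigma$ fraction of the edges are of this kind.

If the walk succeeds with a name, then this name is offered to both $u$ and $v$. Choose a random offered name for each vertex, or a new private name if none is offered. No name is given to more than $t$ left vertices. So again at most an $M^2\sigma$ fraction of the edges are of this kind.

A union bound over $i$, $r$, and $r'$ gives
\[
\beta^{T+1}\le2^{-D}+DT^2\cdot2M^2\sigma\le\beta^{T+1}/2,
\]
which is a contradiction.\qed
\end{proof}

\subsection{The complete reduction}\label{subs:complete}

We now fix the parameters. Given $\gamma\in(0,1)$ and $p$, let $\alpha=\gamma/20$ and take $\Lambda$ from Lemma~\ref{lem:free}. Since $\Lambda$ does not depend on $L$, we may put
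\[
L=\lceil2(\Lambda+1)/p\rceil\qquad\text{and}\qquad M=1+L^\Lambda\lceil4\Lambda\alpha^{-2}p^{-\Lambda}\rceil .
\]
Take $D$ and $\sigma$ from Lemma~\ref{lem:persist}. None of these values depends on the game or on its alphabet.

\begin{lemma}\label{lem:sound}
If $U$ is $(\sigma,t)$-sound with $t\ge1$, then every $t$-fragmented set of $G$ has weight less than $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $X$ is $t$-fragmented and has weight at least $\gamma$. Let $X_h=\{z\mid(h,z)\in X\}$ and call a point $h$ \emph{heavy} if $\nu(X_h)\ge10\alpha$. The heavy points have measure at least $\gamma-10\alpha=10\alpha$. The components of $G[X]$ partition $X_h$. For heavy $h$, the \emph{share} of a component is its fraction of $\nu(X_h)$, and $c(h)$ denotes a fixed component of the largest share.

Color the components of $G[X]$ red or blue, independently and uniformly. This splits each $X_h$ into a red part $B_h$ and a blue part $A_h$.

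\medskip\noindent\emph{The lists.}
Let $1\le|J|\le\Lambda+1$ and let $Q$ be a $J$-cell. If some $g\in Q$ has $\nu(A_g)\ge\alpha$, fix one such point $g$ and put $Z_{J,Q}=Z(A_g)$, using Lemma~\ref{lem:hit}. Otherwise put $Z_{J,Q}=\emptyset$. The list of a $j$-cell $Q'$ consists of
\begin{itemize}
\item the labels in $Z_{J,Q}$ for every $J\ni j$ with $|J|\le\Lambda+1$, where $Q$ is the $J$-cell containing $Q'$, and
\item the name $c$, if $Q'$ has heavy points and $c(h)=c$ for all of them.
\end{itemize}
There are at most $L^\Lambda$ such sets $J$, so the list has at most $M$ items. A component is named only in cells over which it has a vertex, hence in at most $t$ of the $1$-cells. Thus we have an $(M,t)$-list assignment.

We show that every heavy point $h$ is persistent with probability at least $1/9$. Then for some coloring the persistent points have measure at least $\alpha$, contradicting Lemma~\ref{lem:persist}.

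If $c(h')=c(h)$ for every $j$ and every heavy $h'$ in the $j$-cell of $h$, then the name $c(h)$ makes $h$ persistent. So assume that the $j_0$-cell of $h$ contains a heavy point $h'$ with $c(h')\ne c(h)$. Consider the event
\begin{equation}\label{eq:colors}
\nu(B_h)\ge\alpha\qquad\text{and}\qquad\nu(A_{h'})\ge\alpha .
\end{equation}

\noindent\emph{The event has probability at least $1/9$.}
With probability $1/4$, the component $c(h)$ is red and $c(h')$ is blue. Condition on this. If $c(h)$ has share at least $1/10$ in $X_h$, then $\nu(B_h)\ge\alpha$. Otherwise all shares in $X_h$ are below $1/10$. The total red share of the components other than $c(h)$ and $c(h')$ then has mean at least $2/5$ and variance at most $1/40$. By Chebyshev's inequality it is below $1/10$ with probability at most $5/18$. The same holds for the blue share in $X_{h'}$. So~\eqref{eq:colors} has probability at least $\frac14(1-\frac{10}{18})=\frac19$.

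\medskip\noindent\emph{The event makes $h$ persistent.}
Assume~\eqref{eq:colors} and apply Lemma~\ref{lem:free} to $B_h$ to obtain $W$. Suppose that $h$ is not persistent. Then for each $\kappa\in W$ there is a type $j(\kappa)$ such that $\kappa$ is missing from the list of the $j(\kappa)$-cell of $h$. Let
\[
J=\{j_0\}\cup\{j(\kappa)\mid\kappa\in W\},\qquad\text{so that}\qquad|J|\le\Lambda+1\le pL/2 .
\]
The $J$-cell $Q$ of $h$ contains $h'$. Hence $Z_{J,Q}=Z(A_g)$ for some $g\in Q$ with $\nu(A_g)\ge\alpha$. No word of $A_g$ is $J$-compatible with a word of $B_h$, as this would give an edge between a blue and a red component. By the choice of $W$ we have $\nu_W(A_g)\le\alpha/2$. Lemma~\ref{lem:hit} therefore gives a label $\kappa\in W\cap Z_{J,Q}$. But $j(\kappa)\in J$, so all of $Z_{J,Q}$ is in the list of the $j(\kappa)$-cell of $h$. This contradicts the choice of $j(\kappa)$.\qed
\end{proof}

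\begin{theorem}\label{thm:gap}
Assume the Unique Games Conjecture. There is an absolute constant $c_0$ such that for all $\eps,\gamma\in(0,1)$ there is $\delta>0$ with the following property. For every fixed $\ell\ge\exp\exp\exp\bigl(c_0/(\eps\gamma)\bigr)$ it is NP-hard to distinguish these two cases for an unweighted $n$-vertex graph of maximum degree at most $\ell$:
\begin{description}
\item[Yes:] some $\ell$-fragmented set has at least $(1-\eps)n$ vertices;
\item[No:] every $n^\delta$-fragmented set has fewer than $\gamma n$ vertices.
\end{description}
\end{theorem}

\begin{proof}
Let $P=\lceil2/\eps\rceil$ and $p=1/P$, and choose the parameters as above. Let $U_0$ be a game from Proposition~\ref{prop:ug} with $\eta=p/D$ and $s=\sigma/4$. By duplicating all edges we may assume that their number $m$ exceeds any given constant. Obtain $U$ by Lemma~\ref{lem:regular} and construct $G$.

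To remove the weights, give multiplicity $\Delta$ to the vertices of $U$ and $1$ to the other nodes of $Y$. Give multiplicity $L$ to the star and $P-1$ to the other symbols. The multiplicity of $(h,z)$ is the product over all coordinates of $h$ and $z$. It is proportional to the weight of $(h,z)$ and is at most $\ell_1=\Delta^DL^{|K|}$. Replace each vertex of $G$ by a clique of this size, and each edge by a complete bipartite graph. The resulting graph $G'$ has
\[
n=\bigl(2m^2\Delta(L+1)\bigr)^D(PL)^{|K|}
\]
vertices and maximum degree at most $L\ell_0\ell_1$. It is constructed in polynomial time.

If $\val(U_0)\ge1-\eta$, then by Lemma~\ref{lem:complete} the graph $G'$ has an $\ell_0\ell_1$-fragmented set with at least $(1-2p)n\ge(1-\eps)n$ vertices.

If $\val(U_0)\le s$, then $U$ is $(\sigma,t)$-sound for $t=\sigma m/4$. Let $X'$ be $t$-fragmented in $G'$. The vertices of $G$ with a copy in $X'$ form a $t$-fragmented set of weight at least $|X'|/n$. By Lemma~\ref{lem:sound} we get $|X'|<\gamma n$. For large $m$ we have $t\ge n^\delta$ with $\delta=1/(3D)$.

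It remains to bound $L\ell_0\ell_1$. We have $L=\exp(O(1/(\eps\gamma)))$ and $1/\alpha,1/p\le L$. In turn, each of $\log M$, $\log(1/\beta)$, $D$, $\log(1/\sigma)$, $\log\Delta$, $1/\eta$, $\log q$, and $\log|K|$ is $L^{O(1)}$. Hence $L\ell_0\ell_1\le\exp\exp(L^{O(1)})\le\ell$ for a suitable $c_0$.\qed
\end{proof}

\section{Applying the Gap Theorem to $d$-PVC}\label{sec:apply}

Throughout this section we assume the Unique Games Conjecture. As in the proof of Theorem~\ref{thm:gap}, we may take $n$ larger than any given constant.

\subsection{Minor-Closed Classes}

\begin{theorem}\label{thm:minor}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $\ell$. Let $\C$ be a proper minor-closed class containing all graphs whose components have at most $\ell$ vertices. Then it is NP-hard to approximate $\C$-\textsc{Vertex Deletion} within $c\log\log\log\ell$, even on graphs of maximum degree at most $\ell$.

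Moreover, for every $\eps\in(0,1/2)$, if $\ell$ is large enough in terms of $\eps$, then it is NP-hard to distinguish optimum at most $\eps n$ from optimum more than $(1-\eps)n$.
\end{theorem}

\begin{proof}
Every $N$-vertex graph with no $K_r$ minor has a balanced separator of size at most $r^{3/2}\sqrt N$~\cite{AST}. Applying this recursively, as in~\cite{LT}, gives a constant $t=t(\C)$ such that every graph in $\C$ has a $t$-fragmented set containing at least half of its vertices.

Consider a graph from Theorem~\ref{thm:gap} with $n^\delta\ge t$. In the Yes case the optimum is at most $\eps n$. In the No case every induced subgraph in $\C$ has fewer than $2\gamma n$ vertices, so the optimum exceeds $(1-2\gamma)n$. The first statement follows with $\gamma=1/4$ and $\eps=4c_0/\log\log\log\ell$, and the second with $\gamma=\eps/2$.\qed
\end{proof}

\begin{corollary}\label{cor:pvc}
For every sufficiently large fixed $d$, it is NP-hard to approximate each of the following within $\Omega(\log\log\log d)$: $d$-PVC, $d$-\textsc{Vertex Separator}, vertex deletion to treewidth, pathwidth, or treedepth at most $d$, and vertex deletion to $K_d$-minor-free graphs.
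\end{corollary}

\begin{proof}
A graph contains $P_d$ as a subgraph exactly when it contains it as a minor. So all these classes are proper and minor-closed. Each contains all graphs whose components have at most $d-1$ vertices.\qed
\end{proof}

An \emph{$(a,b)$-bicriteria approximation} for $\ell$-\textsc{Vertex Separator} deletes at most $a$ times the optimum and leaves components with at most $b\ell$ vertices. The next corollary answers the question of Gupta et al.~\cite{GLLMW}. Their subset problem counts only terminals in each component, and the answer is negative already when all vertices are terminals.

\begin{corollary}
For every $a\ge1$ there is $\ell$ such that, unless $\mathrm P=\mathrm{NP}$, $\ell$-\textsc{Vertex Separator} has no polynomial-time $(a,b)$-bicriteria approximation for any constant~$b$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:gap} with $\eps=1/(2a)$ and $\gamma=1/2$. The algorithm would delete at most $n/2$ vertices in the Yes case. In the No case it must delete more, once $n^\delta\ge b\ell$.\qed
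\end{proof}

\subsection{Forbidden Subgraphs}

The framework of Červený and Suchý~\cite{CS} is stated for $\F$-\textsc{Subgraph Vertex Deletion} ($\F$-SVD). Here $\F$ is a finite set of connected graphs, none of which may remain as a subgraph. The resulting classes need not be minor-closed, but the gap theorem still applies to many of them.

\begin{theorem}\label{thm:trees}
For all integers $a,b\ge1$ there is $\ell$ such that $\F$-SVD is NP-hard to approximate within $a$ whenever all graphs in $\F$ have more than $\ell$ vertices and one of them is a tree of maximum degree at most $b$.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:gap} with $\eps=1/(2a)$ and $\gamma=1/(2b+4)$. In the Yes case the optimum is at most $n/(2a)$.

In the No case, let the tree have $f$ vertices and let $n^\delta\ge2f$. Take any induced subgraph with at least $n/2$ vertices. While it has a nonempty set $S$ with $|S|\le2f$ and fewer than $(b+1)|S|$ neighbors outside $S$, remove $S$ together with these neighbors. The union of the chosen sets $S$ is $2f$-fragmented. If all vertices were removed, this union would have at least $\gamma n$ vertices, which is impossible.

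So a nonempty graph remains in which every set $S$ with $|S|\le2f$ has at least $(b+1)|S|$ neighbors. By the theorem of Friedman and Pippenger~\cite{FP}, such a graph contains every $f$-vertex tree of maximum degree at most $b$. Hence the optimum exceeds $n/2$.\qed
\end{proof}

\section{Future Research Directions}\label{sec:future}

We have shown that the best ratio for $d$-PVC tends to infinity, but we have not determined how fast. Our three logarithms come from the influence inequality, the alphabet of the game, and the long code. It would be interesting to know whether a shorter code can give hardness $(\log d)^{\Omega(1)}$.

The constants in our reduction are far too large to say anything about small $d$. In particular, we do not know the least $d$ for which $d$-PVC has no $2$-approximation.

Finally, the ratio for hitting a single connected pattern is now known to grow for $2$-connected graphs and stars~\cite{GL}, and for trees of bounded degree by Theorem~\ref{thm:trees}. Is it true that, for every $a$, only finitely many connected patterns admit an $a$-approximation?

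\begin{thebibliography}{99}

\bibitem{AST} Alon, N., Seymour, P., Thomas, R.: A separator theorem for nonplanar graphs. J. Amer. Math. Soc. \textbf{3} (1990)

\bibitem{Bonnet} Bonnet, \'E.: Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558 (2026)

\bibitem{BKKKL} Bourgain, J., Kahn, J., Kalai, G., Katznelson, Y., Linial, N.: The influence of variables in product spaces. Israel J. Math. \textbf{77} (1992)

\bibitem{BKKS} Brešar, B., Kardoš, F., Katrenič, J., Semanišin, G.: Minimum $k$-path vertex cover. Discrete Appl. Math. \textbf{159} (2011)

\bibitem{CS} Červený, R., Suchý, O.: Generating faster algorithms for $d$-Path Vertex Cover. In: WG 2023. Full version on arXiv (2021)

\bibitem{DS} Dinur, I., Safra, S.: On the hardness of approximating minimum vertex cover. Ann. of Math. \textbf{162} (2005)

\bibitem{FLMS} Fomin, F.V., Lokshtanov, D., Misra, N., Saurabh, S.: Planar $\F$-deletion: approximation, kernelization and optimal FPT algorithms. In: FOCS 2012

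\bibitem{FP} Friedman, J., Pippenger, N.: Expanding graphs contain all small trees. Combinatorica \textbf{7} (1987)

\bibitem{GJN} Grimmett, G.R., Janson, S., Norris, J.R.: Influence in product spaces. Adv. Appl. Probab. \textbf{48A} (2016). arXiv:1207.1780

\bibitem{GLLMW} Gupta, A., Lee, E., Li, J., Manurangsi, P., W{\l}odarczyk, M.: Losing treewidth by separating subsets. In: SODA 2019. arXiv:1804.01366

\bibitem{GLfvs} Guruswami, V., Lee, E.: Simple proof of hardness of feedback vertex set. Theory Comput. \textbf{12} (2016)

\bibitem{GL} Guruswami, V., Lee, E.: Inapproximability of $H$-transversal/packing. SIAM J. Discrete Math. \textbf{31} (2017)

\bibitem{HLW} Hoory, S., Linial, N., Wigderson, A.: Expander graphs and their applications. Bull. Amer. Math. Soc. \textbf{43} (2006)

\bibitem{KKL} Kahn, J., Kalai, G., Linial, N.: The influence of variables on Boolean functions. In: FOCS 1988

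\bibitem{Khot} Khot, S.: On the power of unique 2-prover 1-round games. In: STOC 2002

\bibitem{KKMO} Khot, S., Kindler, G., Mossel, E., O'Donnell, R.: Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM J. Comput. \textbf{37} (2007)

\bibitem{KR} Khot, S., Regev, O.: Vertex cover might be hard to approximate to within $2-\eps$. J. Comput. Syst. Sci. \textbf{74} (2008)

\bibitem{LeeCut} Lee, E.: Improved hardness for cut, interdiction, and firefighter problems. In: ICALP 2017

\bibitem{Lee} Lee, E.: Partitioning a graph into small pieces with applications to path transversal. Math. Program. \textbf{177} (2019). arXiv:1607.05122

\bibitem{LT} Lipton, R.J., Tarjan, R.E.: Applications of a planar separator theorem. SIAM J. Comput. \textbf{9} (1980)

\bibitem{Moshkovitz} Moshkovitz, D.: Parallel repetition from fortification. In: FOCS 2014

\bibitem{MOO} Mossel, E., O'Donnell, R., Oleszkiewicz, K.: Noise stability of functions with low influences: invariance and optimality. Ann. of Math. \textbf{171} (2010)

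\bibitem{UGT} OpenAI: The Unique Games Theorem. Preprint, \url{https://github.com/openai/math} (2026)

\bibitem{Svensson} Svensson, O.: Hardness of vertex deletion and project scheduling. Theory Comput. \textbf{9} (2013)

\bibitem{TZ} Tu, J., Zhou, W.: A factor 2 approximation algorithm for the vertex cover $P_3$ problem. Inform. Process. Lett. \textbf{111} (2011)

\end{thebibliography}
\end{document}
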